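\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Fujita's very ampleness conjecture]
{A numerical approach to Fujita's very ampleness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{adjoint bundles, Hilbert schemes of points, Frobenius powers,
vanishing theorems}
\subjclass[2020]{Primary 14C20; Secondary 14C05, 14F17.}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
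Let $L$ be an ample line bundle on a smooth complex projective $n$-fold $X$.
The adjoint bundle $K_X+mL$ is very ample if and only if the determinant of
its tautological bundle on the Hilbert scheme of two points is globally
generated. We prove that this determinant is ample, and that a bounded power
of it is globally generated, once $m$ exceeds a constant depending only on
$n$. Ampleness holds on the Hilbert scheme of any number of points, and $K_X$
may be replaced by $cK_X$ for any $c>1/2$. The constant $1/2$ is optimal. We
also bound the negativity of the tangent and cotangent bundles by optimal
multiples of $K_X$, which do not depend on the dimension. Fujita's very
ampleness conjecture itself is not proved here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our starting point is the following effective theorem of Demailly, whose proof
builds on an idea of Siu \cite{siu}. We work over $\mathbb C$, except in one
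reduction to positive characteristic, and we usually write line bundles
additively.

\begin{thm}[{\cite{dem-eff}, \cite[Section 8]{dem-cime}}]\label{demailly}
Let $L$ be an ample line bundle on a smooth projective $n$-fold $X$. Let
$x_1,\dots,x_h$ be distinct points of $X$ and let $s_1,\dots,s_h$ be
nonnegative integers. If
$$
b\geq 2+\sum_{j=1}^h\binom{3n+2s_j-1}{n},
$$
then $2K_X+bL$ generates the jets of order $s_j$ at the points $x_j$
simultaneously. In particular, $2K_X+bL$ is very ample for
$b\geq 2+\binom{3n+1}{n}$.
\end{thm}

Vanishing theorems, and injectivity theorems of Koll\'ar type, are above all
tools for producing sections of adjoint bundles (see the introduction of
\cite{fujino}). Fujita's conjecture \cite{fujita} says how far one should be
able to go: $K_X+mL$ should be free for $m\geq n+1$ and very ample for
$m\geq n+2$. For freeness, Angehrn and Siu \cite{as} obtained a quadratic
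bound, Han \cite{han} obtained a linear one, and the sharp statement is the
main theorem of the recent preprint \cite{openai}. Very ampleness is known for
surfaces \cite{reider}. For $n\geq 3$, as far as we know, it is open whether
{\em any} bound depending only on $n$ exists. The problem is to remove the
second copy of $K_X$ from Theorem \ref{demailly}.

Very ampleness is itself a freeness statement. Let $X^{[k]}$ be the Hilbert
scheme of subschemes of length $k$. A line bundle $N$ on $X$ defines a vector
bundle $N^{[k]}$ on $X^{[k]}$ with fiber $H^0(Z,N|_Z)$ at $Z$. We put
$$
D_k(N)=\det N^{[k]}.
$$
Then $N$ is very ample if and only if $D_2(N)$ is free (see \ref{two}). The
numerical class of $D_k(N)$ is an affine function of $N$, so it makes sense
for $\mathbb Q$-divisors.

In the case of freeness, two weaker theorems came long before the conjecture
was proved. The bundle $K_X+(n+1)L$ is nef by Mori's cone theorem, and a
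bounded multiple of it is free by Koll\'ar's effective base point free theorem
\cite{kollar}. We prove analogues of both for very ampleness. For the
numerical statement, any multiple of $K_X$ greater than one half is enough.

\begin{thm}[Main Theorem]\label{main}
Let $n$ and $k$ be positive integers and let $\varepsilon$ be a positive
rational number. We put
$$
s=\left\lceil \frac{2(n+k-1)}{\varepsilon}\right\rceil,\qquad
b=2+k\binom{3n+2s-1}{n}.
$$
Let $L$ be an ample line bundle on a smooth projective $n$-fold $X$. Then
$$
D_k\left(\left(\tfrac12+\varepsilon\right)K_X+mL\right)
$$
is ample on $X^{[k]}$ for every rational number $m>\varepsilon b/2$. In
particular, $D_k(K_X+mL)$ is ample when $m$ is larger than a constant
depending only on $n$ and $k$.

The constant $\frac12$ is optimal. If $k\geq 2$ and $c<\frac12$, then for every
$n$ and $m$ there is a pair $(X,L)$ as above such that $D_k(cK_X+mL)$ is not
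nef.
\end{thm}

The theorem concerns the whole Hilbert scheme, including the components whose
general members are not smoothable. The gap between $\frac12$ and $1$ is what
allows us to pass from ampleness to an effective statement.

\begin{cor}[Very ampleness up to a bounded power]\label{power}
Let $L$ be an ample line bundle on a smooth projective $n$-fold $X$ and let
$m\geq \binom{27n+23}{n}$ be an integer. We put $r=6n^2+2n+5$. Then
$rD_2(K_X+mL)$ is free and $(2n+3)rD_2(K_X+mL)$ is very ample on $X^{[2]}$. If
we use the main theorem of \cite{openai}, then the same holds with $r=5n+5$.
\end{cor}

A variant of the proof bounds the tangent and cotangent bundles on every curve
in $X$. Here $E\langle N\rangle$ denotes the twist of a vector bundle $E$ by a
$\mathbb Q$-divisor $N$ (see \cite[Section 6.2]{laz}).

\begin{thm}\label{curv}
Let $\varepsilon$ be a positive rational number. We put
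$s=\lceil 4(n+1)/\varepsilon\rceil$ and $b=2+\binom{3n+2s-1}{n}$. Let $L$ be
an ample line bundle on a smooth projective $n$-fold $X$. Then
$$
\Omega^i_X\langle (1+\varepsilon)K_X+mL\rangle
\quad\text{and}\quad
(\Lambda^iT_X)\langle (2+\varepsilon)K_X+mL\rangle
$$
are nef for $0\leq i\leq n$ and every rational number $m\geq \varepsilon b/2$.
For $1\leq i\leq n-1$, the constants $1$ and $2$ are optimal.
\end{thm}

\begin{rem}[What is not proved]\label{short}
These results fall short of Fujita's very ampleness conjecture in two ways.
First, the conjecture corresponds to $r=1$ in Corollary \ref{power}, and we do
not reach this value for any $m$ depending only on $n$ (see Remark
\ref{why}). Second, our bounds for $m$ are exponential in $n$, because they
come from Theorem \ref{demailly}. We also do not know whether Theorems
\ref{main} and \ref{curv} hold for $\varepsilon=0$ with some other bound.
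\end{rem}

\begin{say}[Earlier work]
The relation between $D_k(N)$ and the separation of finite subschemes is due
to Beltrametti--Sommese and Catanese--G\"ottsche (see \cite{cg}). Combined
with Theorem \ref{demailly}, it gives the ampleness in Theorem \ref{main} with
the coefficient $2$. Lower bounds for $T_X$ play a central role in Demailly's
first paper on the subject \cite{dem-num}. The usual one says that
$T_X\otimes\cO_X(K_X+nH)$ is globally generated when $H$ is very ample. For
$H=2K_X+bL$, it involves the coefficient $2n+1$, which Theorem \ref{curv}
replaces by $2+\varepsilon$. For exceptional curves, inequalities between the
positive and negative parts of the normal bundle were found by Laufer
\cite{laufer}, Nakayama \cite{nakayama}, and Ando \cite{ando}. Proposition
\ref{weighted} below is an inequality of that kind for arbitrary curves, and
the use of weighted thickenings of a curve comes from that subject.
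\end{say}

\begin{say}[Idea of the proof]
Let $Z\subset X\times C$ be a family of finite subschemes over a curve $C$. By
Riemann--Roch, the degree of $D_k(\frac12K_X)$ on $C$ is
$\ch_{n+1}(\cO_Z)$. We do not try to separate $Z$. Instead, we reduce to
positive characteristic and separate a high Frobenius power of $Z$. This
multiplies $\ch_{n+1}(\cO_Z)$ by $q^{n+1}$, but it multiplies the Todd
correction only by $q^n$. Theorem \ref{demailly} makes the cost of the
separation an arbitrarily small multiple of $K_X$, plus a multiple of $L$.

Both ingredients have a history. Cornalba and Harris \cite{ch} derived
inequalities from the leading term of a sequence of determinant bundles. Chern
character inequalities are obtained from Frobenius pull-backs in \cite{llpz}.
The separation of Frobenius powers of maximal ideals was studied by
Musta\c t\u a and Schwede \cite{ms}.
\end{say}

The paper is organized as follows. Section \ref{sec2} contains the facts we
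need on Riemann--Roch, tautological classes, and jets. We prove Theorem
\ref{main} in Section \ref{sec3}. In Section \ref{sec4}, we prove Corollary
\ref{power}, a vanishing theorem on $X\times X$ with Nakano semi-positive
coefficients, and Theorem \ref{curv}.

\section{Preliminaries}\label{sec2}

Throughout, $X$ is a smooth projective variety of dimension $n$, $C$ is a
smooth projective curve, and $\pi\colon X\times C\to C$ is the projection.
Divisors on $X$ or $C$ and their pull-backs to $X\times C$ are denoted by the
same letters. Lemmas \ref{rr}, \ref{gen}, and \ref{jets} hold over any
algebraically closed field.

\begin{say}[Riemann--Roch]
For a coherent sheaf $\mathcal G$ on $C$, we put
$\deg\mathcal G=\chi(\mathcal G)-\rk\mathcal G\cdot\chi(\cO_C)$. Let
$\mathcal F$ be a coherent sheaf on $X\times C$ whose support is finite over
$C$. Then $\ch_i(\mathcal F)=0$ for $i<n$, and $\ch_n(\mathcal F)$ is the
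class of the fundamental $1$-cycle $[\mathcal F]$. We identify
$\ch_{n+1}(\mathcal F)$ with its degree.
\end{say}

\begin{lem}\label{rr}
For such a sheaf $\mathcal F$ and a line bundle $N$ on $X$, we have
$$
\deg \pi_*(\mathcal F\otimes N)
=\ch_{n+1}(\mathcal F)+\left(N-\tfrac12K_X\right)\cdot[\mathcal F].
$$
\end{lem}

\begin{proof}
The Hirzebruch--Riemann--Roch theorem on $X\times C$ gives
$$
\chi(\mathcal F\otimes N)=\ch_{n+1}(\mathcal F)
+\left(N-\tfrac12K_X-\tfrac12K_C\right)\cdot[\mathcal F].
$$
The left hand side is $\chi(\pi_*(\mathcal F\otimes N))$ by finiteness. The
rank of $\pi_*(\mathcal F\otimes N)$ is the degree of $[\mathcal F]$ over $C$.
So the product of this rank and $\chi(\cO_C)$ is
$-\frac12K_C\cdot[\mathcal F]$. The formula follows by subtraction.
\end{proof}

\begin{lem}\label{gen}
Let $W\subset X\times C$ be a closed subscheme which is finite over $C$ and
let $N$ be a line bundle on $X$. Assume that
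$H^0(X,N)\to H^0(W_t,N|_{W_t})$ is surjective for one closed point $t\in C$.
Then $\deg\pi_*(\cO_W\otimes N)\geq 0$.
\end{lem}

\begin{proof}
Direct images under finite morphisms commute with base change. So
$H^0(X,N)\otimes\cO_C\to\mathcal G:=\pi_*(\cO_W\otimes N)$ is surjective near
$t$ by Nakayama's lemma. Thus $\mathcal G$ contains
$\cO_C^{\oplus\rk\mathcal G}$, and $\deg\mathcal G$ is the length of the
quotient.
\end{proof}

\begin{say}[Tautological classes]\label{taut}
A morphism $C\to X^{[k]}$ is the same as a closed subscheme
$Z\subset X\times C$ which is finite and flat of degree $k$ over $C$. We write
$N\cdot Z$ for $N\cdot[\cO_Z]$. By Lemma \ref{rr}, the degree of the pull-back
of $D_k(N)$ to $C$ is
\begin{equation}\label{degree}
D_k(N)\cdot C=\deg\pi_*\cO_Z+N\cdot Z
=\ch_{n+1}(\cO_Z)+\left(N-\tfrac12K_X\right)\cdot Z.
\end{equation}
Therefore, $N\mapsto D_k(N)$ extends to an affine map
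$N^1(X)_{\mathbb Q}\to N^1(X^{[k]})_{\mathbb Q}$, for which \eqref{degree}
remains true. If $B$ is nef, then so is $D_k(N+B)-D_k(N)$.
\end{say}

\begin{lem}\label{ample}
Let $N$ and $B$ be $\mathbb Q$-divisors on $X$. If $D_k(N)$ is nef and $B$ is
ample, then $D_k(N+B)$ is ample.
\end{lem}

\begin{proof}
A sufficiently ample line bundle $A$ embeds $X^{[k]}$ into the Grassmannian of
$k$-dimensional quotients of $H^0(X,A)$. So $D_k(A)$ is ample. We take a
rational number $0<\lambda<1$ such that $B'=B+\lambda(N-A)$ is nef. Since
$N+B=(1-\lambda)N+\lambda A+B'$, the class $D_k(N+B)$ is the sum of
$(1-\lambda)D_k(N)$, $\lambda D_k(A)$, and a nef class.
\end{proof}

\begin{say}[The Hilbert scheme of two points]\label{two}
The scheme $X^{[2]}$ is smooth of dimension $2n$. Let
$\sigma\colon Y\to X\times X$ be the blow-up of the diagonal $\Delta$ and let
$\Xi=\sigma^{-1}(\Delta)$. The universal family is a double cover
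$\rho\colon Y\to X^{[2]}$ with ramification divisor $\Xi$. We write
$\rho_*\cO_Y=\cO\oplus\cO(-\delta)$, so that $\rho^*\delta\sim\Xi$. For a line
bundle $N$ on $X$, let $N^{(2)}$ be the norm under $\rho$ of the pull-back of
$N$ from the first factor. Then
$\rho^*N^{(2)}\simeq\sigma^*(N\boxtimes N)$, and $N^{(2)}$ is free if $N$ is
free. We have
\begin{equation}\label{canonical}
D_2(N)\sim N^{(2)}-\delta,\qquad K_{X^{[2]}}\sim K_X^{(2)}+(n-2)\delta.
\end{equation}
The first relation is the formula for the determinant of a direct image under
a finite flat morphism. The second follows from
$$
\rho^*K_{X^{[2]}}+\Xi\sim K_Y\sim\sigma^*(K_X\boxtimes K_X)+(n-1)\Xi,
$$
since a ramified double cover induces an injection of Picard groups.

The sheaf $D_2(N)$ is the anti-invariant part of
$\rho_*\sigma^*(N\boxtimes N)$. Hence
$H^0(X^{[2]},D_2(N))=\Lambda^2H^0(X,N)$. The section $u\wedge v$ is nonzero at
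$Z$ exactly when $u$ and $v$ span $H^0(Z,N|_Z)$. So $D_2(N)$ is free if and
only if $N$ is very ample.
\end{say}

\begin{defn}[Simultaneous jets]
Let $x_1,\dots,x_h$ be distinct points of $X$ with ideal sheaves
$\fm_1,\dots,\fm_h$. A line bundle $H$ {\em generates $s$-jets at
$x_1,\dots,x_h$} if the map
$H^0(X,H)\to\bigoplus_jH\otimes\cO_X/\fm_j^{s+1}$ is surjective.
\end{defn}

The next lemma is standard. We include the proof because we need it in
positive characteristic.

\begin{lem}\label{jets}
If $H$ generates $s$-jets at $x_1,\dots,x_h$, then $lH$ generates $ls$-jets at
$x_1,\dots,x_h$ for every $l\geq1$.
\end{lem}

\begin{proof}
We fix $j$, local coordinates at $x_j$, and a local frame of $H$. For every
monomial of degree at most $s$, there is a section of $H$ which equals this
monomial modulo $\fm_j^{s+1}$ and lies in $\fm_i^{s+1}$ for all $i\neq j$. A
monomial of degree $d\leq ls$ is a product of $l$ monomials of degree at most
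$s$. The product of the corresponding sections equals the given monomial
modulo $\fm_j^{d+1}$ and lies in $\fm_i^{ls+1}$ for all $i\neq j$. By
descending induction on $d$, these products span the $j$-th summand.
\end{proof}

\section{Proof of the main theorem}\label{sec3}

The core of the argument is the following inequality. It does not involve $L$.

\begin{prop}\label{key}
Let $k$ and $s$ be positive integers. Let $H$ be a line bundle on $X$ which
generates $s$-jets at every set of at most $k$ distinct points. Then
$$
D_k\left(\frac12K_X+\frac{n+k-1}{s}H\right)
$$
is nef.
\end{prop}

\begin{proof}
Let $Z\subset X\times C$ be finite and flat of degree $k$ over $C$. By
\eqref{degree}, we have to show that
\begin{equation}\label{goal}
\ch_{n+1}(\cO_Z)+\frac{n+k-1}{s}\,H\cdot Z\geq0.
\end{equation}
We fix a closed point $t\in C$. Let $x_1,\dots,x_h$ be the points of the fiber
$Z_t$. Since $Z_t$ has length $k$, the following conditions hold.
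\begin{itemize}
\item[(a)] $H$ generates $s$-jets at $x_1,\dots,x_h$.
\item[(b)] The ideal $I_{Z_t}$ contains $\fm_1^k\cdots\fm_h^k$.
\end{itemize}

First, we pass to positive characteristic. The data $X$, $C$, $Z$, $H$, $t$,
$x_1,\dots,x_h$, together with finitely many sections of $H$ realizing (a),
are defined over a finitely generated $\mathbb Z$-subalgebra $R$ of
$\mathbb C$. We invert one nonzero element of $R$. Then we can assume that the
models of $X$ and $C$ are smooth and projective with geometrically connected
fibers, that the model of $Z$ is finite and flat of degree $k$ over that of
$C$, that the sections $x_j$ are disjoint, and that (a) and (b) hold on every
geometric fiber. By Lemma \ref{rr}, the numbers $H\cdot Z$, $K_X\cdot Z$, and
$\ch_{n+1}(\cO_Z)$ are determined by $k$ and the Euler characteristics of
$\cO_Z$, $\cO_Z\otimes H$, $\cO_Z\otimes K_X$, and $\cO_C$. So they are the
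same on all geometric fibers. Therefore, it suffices to deduce \eqref{goal}
from (a) and (b) over an algebraically closed field of characteristic $p>0$.

Let $q=p^e$ and let $F$ be the $e$-th iterate of the absolute Frobenius
morphism of $X\times C$. Then $F^*\cO_Z=\cO_W$, where $W$ is defined by the
ideal $I_Z^{[q]}$ generated by the $q$-th powers of the local sections of
$I_Z$. The scheme $W$ has the same support as $Z$. So it is finite over $C$.

\begin{claim}\label{c1}
We have $[\cO_W]=q^n[\cO_Z]$ modulo numerical equivalence, and
$\ch_{n+1}(\cO_W)=q^{n+1}\ch_{n+1}(\cO_Z)$.
\end{claim}

\begin{proof}[Proof of Claim]
The pull-back by $F$ of a line bundle is its $q$-th power. By the splitting
principle, $\ch_i(F^*\mathcal E)=q^i\ch_i(\mathcal E)$ for every vector bundle
$\mathcal E$. Since $X\times C$ is smooth, $F$ is flat and $\cO_Z$ has a
finite locally free resolution. The pull-back of this resolution resolves
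$\cO_W$. We obtain the claim by taking $i=n$ and $i=n+1$.
\end{proof}

\begin{claim}\label{c2}
Let $l=\lceil(n+k-1)q/s\rceil$. Then the restriction map
$H^0(X,lH)\to H^0(W_t,lH|_{W_t})$ is surjective.
\end{claim}

\begin{proof}[Proof of Claim]
Frobenius powers commute with extension of ideals. So $W_t\subset X$ is
defined by $I_{Z_t}^{[q]}$, which contains $(\fm_j^k)^{[q]}$ near $x_j$ by
(b). Let $z_1,\dots,z_n$ be local coordinates at $x_j$ and let $z^\alpha$ be a
monomial of degree $(n+k-1)q$. Then
$$
\sum_{i=1}^n\left\lfloor\frac{\alpha_i}{q}\right\rfloor
>\frac{|\alpha|}{q}-n=k-1.
$$
Thus $z^\alpha$ is divisible by the $q$-th power of a monomial of degree $k$.
This shows that $\fm_j^{(n+k-1)q}\subset I_{Z_t}^{[q]}$ near $x_j$. Since
$ls\geq(n+k-1)q$, the claim follows from (a) and Lemma \ref{jets}.
\end{proof}

By Claim \ref{c2} and Lemma \ref{gen}, the degree of $\pi_*(\cO_W\otimes lH)$
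is nonnegative. By Lemma \ref{rr} and Claim \ref{c1}, this means that
$$
q^{n+1}\ch_{n+1}(\cO_Z)+q^n\left(lH-\tfrac12K_X\right)\cdot Z\geq0.
$$
We divide by $q^{n+1}$ and let $e$ tend to infinity. Since $l/q$ tends to
$(n+k-1)/s$, we obtain \eqref{goal}.
\end{proof}

The optimality comes from cyclic covers.

\begin{ex}\label{cyclic}
Let $k\geq2$ and let $f\colon X\to\mathbb P^n$ be the cyclic cover of degree
$k$ branched along a smooth hypersurface of degree $ka$. We put
$L=f^*\cO(1)$. Then
$$
K_X\sim((k-1)a-n-1)L,\qquad f_*\cO_X\simeq\bigoplus_{i=0}^{k-1}\cO(-ia).
$$
The fibers of $f$ over a line $C\subset\mathbb P^n$ form a family $Z$ with
$L\cdot Z=k$ and $\deg\pi_*\cO_Z=-ak(k-1)/2$. By \eqref{degree},
$$
D_k(cK_X+mL)\cdot C=k\left(\left(c-\tfrac12\right)(k-1)a-c(n+1)+m\right).
$$
For fixed $c<\frac12$ and $m$, this is negative when $a$ is large.
\end{ex}

\begin{proof}[Proof of Theorem \ref{main}]
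By Theorem \ref{demailly}, $H=2K_X+bL$ satisfies the assumption of Proposition
\ref{key}. In particular, $H$ is free, hence nef. We have
$(n+k-1)/s\leq\varepsilon/2$. Therefore,
$$
D_k\left(\tfrac12K_X+\tfrac{\varepsilon}{2}H\right)
=D_k\left(\left(\tfrac12+\varepsilon\right)K_X+\tfrac{\varepsilon b}{2}L\right)
$$
is nef by Proposition \ref{key} and \ref{taut}. Lemma \ref{ample} gives the
ampleness for $m>\varepsilon b/2$. The statement on $K_X+mL$ is the case
$\varepsilon=\frac12$. The last assertion is Example \ref{cyclic}.
\end{proof}

\section{Applications:~freeness, vanishing, and differential forms}\label{sec4}

We begin with effective freeness. The theorem of Angehrn and Siu \cite{as}
says that $K_V+\tau A$ is free for every ample line bundle $A$ on a smooth
projective $d$-fold $V$ and every integer $\tau\geq\binom{d+1}{2}+1$. By
\cite[Theorem 1.1]{openai}, the same is true for $\tau=d+1$.

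\begin{proof}[Proof of Corollary \ref{power}]
We put $M=K_X+mL$ and $M'=K_X+2mL$. Both are free by \cite{as}. We apply
Theorem \ref{main} with $k=2$ and $\varepsilon=\frac16$. Then $s=12(n+1)$ and
$b=2+2\binom{27n+23}{n}$. Since $\frac23m>\frac{b}{12}$, the class
$D_2(\frac23M)$ is ample. So $D_2(M)$ is ample by \ref{taut}, and
$$
A=2M^{(2)}-3\delta\equiv3D_2\left(\tfrac23M\right)
$$
is an ample line bundle on $X^{[2]}$.

Let $\tau\geq n$ be an integer such that $K_{X^{[2]}}+\tau A$ is free. We put
$r=3\tau-n+2$. By \eqref{canonical},
\begin{equation}\label{decomp}
rD_2(M)\sim\left(K_{X^{[2]}}+\tau A\right)+(\tau-n)M^{(2)}+M'^{(2)}.
\end{equation}
Indeed, the coefficients of $K_X^{(2)}$, $L^{(2)}$, and $\delta$ are $r$,
$rm$, and $-r$ on both sides. Each of the three terms on the right is free.
Therefore, $P=rD_2(M)$ is free. By \cite{as}, we can take $\tau=n(2n+1)+1$,
which gives $r=6n^2+2n+5$. By \cite{openai}, we can take $\tau=2n+1$, which
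gives $r=5n+5$.

By \eqref{decomp}, $P-K_{X^{[2]}}$ is ample. So the Kodaira vanishing theorem
gives $H^i(X^{[2]},jP)=0$ for $i>0$ and $j\geq1$. Thus $(2n+2)P$ is
$0$-regular with respect to the ample and free line bundle $P$. It follows
that $(2n+3)P$ is very ample (see \cite[Examples 1.8.22 and 1.8.23]{laz}).
\end{proof}

\begin{rem}\label{why}
The argument needs a coefficient of $K_X$ strictly smaller than $1$ in Theorem
\ref{main}, in order to absorb the term $(n-2)\delta$ of $K_{X^{[2]}}$. It
cannot reach $r=1$. For $n\geq2$, the difference
$D_2(M)-K_{X^{[2]}}\sim mL^{(2)}-(n-1)\delta$ has degree $2m-(n-1)a$ on the
curve of Example \ref{cyclic} with $k=2$. So it is not nef in general, however
large $m$ is.
\end{rem}

Next, we give a vanishing theorem. As in \cite[Section 4]{fujino}, we allow
coefficients in a Nakano semi-positive vector bundle.

\begin{prop}[Vanishing theorem for the diagonal]\label{diag}
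Let $n\geq2$, $j\geq0$, and $a$ be integers with $2a>j+n+1$. There is a
constant $m_0=m_0(n,j,a)$ with the following property. Let $L$ be an ample
line bundle on a smooth projective $n$-fold $X$, let $N=aK_X+mL$ with an
integer $m\geq m_0$, and let $E$ be a Nakano semi-positive vector bundle on
$X\times X$. Then
$$
H^i\left(X\times X,I_\Delta^j\otimes(N\boxtimes N)\otimes E\right)=0
$$
for every $i>0$.
\end{prop}

\begin{proof}
We use the notation of \ref{two} and put $G=\sigma^*(N\boxtimes N)-j\Xi$. Then
$$
G-K_Y\equiv(j+n-1)\,\rho^*D_2\left(\frac{(a-1)K_X+mL}{j+n-1}\right).
$$
Since $(a-1)/(j+n-1)>\frac12$ and $\rho$ is finite, Theorem \ref{main} gives a
constant $m_0$ such that this class is ample for $m\geq m_0$. The bundle
$\sigma^*E$ is Nakano semi-positive. So $\cO_Y(G-K_Y)\otimes\sigma^*E$ is
Nakano positive, and $H^i(Y,\cO_Y(G)\otimes\sigma^*E)=0$ for $i>0$ by Nakano's
vanishing theorem. Finally, $R\sigma_*\cO_Y(-j\Xi)\simeq I_\Delta^j$.
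\end{proof}

For example, if $2a>j+n+2$ and $m\geq m_0(n,j+1,a)$, then the Gaussian map
$$
H^0\left(X\times X,I_\Delta^j\otimes(N\boxtimes N)\right)\to
H^0\left(X,\Sym^j\Omega^1_X\otimes N^{\otimes2}\right)
$$
is surjective.

We turn to Theorem \ref{curv}. For a quotient of rank one, the next
proposition is the inequality \eqref{goal} for a family of tangent vectors. To
treat all ranks at once, we use a weighted thickening instead of a Frobenius
power.

\begin{prop}\label{weighted}
Let $H$ be a line bundle which generates $s$-jets at every point of $X$, where
$s\geq1$. Let $f\colon C\to X$ be a morphism and let $Q$ be a quotient bundle
of $f^*\Omega^1_X$, possibly zero. Then
$$
\deg Q+\deg f^*K_X+\frac{2(n+1)}{s}\deg f^*H\geq0.
$$
\end{prop}

\begin{proof}
Let $S$ be the kernel of $f^*\Omega^1_X\to Q$ and let $d=\rk Q$. Let $I$ be
the ideal of the graph of $f$ in $X\times C$, so that
$I/I^2\simeq f^*\Omega^1_X$. Let $\fa\subset I$ be the inverse image of $S$.
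Locally, $I$ is generated by a regular sequence
$y_1,\dots,y_d,z_1,\dots,z_{n-d}$ such that $\fa=(y)^2+(z)$. So $\fa^j$ is
generated by the monomials $y^\alpha z^\beta$ with $|\alpha|+2|\beta|\geq2j$.

Let $W$ be the subscheme defined by $\fa^j$ and let $l=\lceil2j/s\rceil$.
Since $I^{2j}\subset\fa^j$, Lemmas \ref{jets} and \ref{gen} give
\begin{equation}\label{pos}
\deg\pi_*(\cO_W\otimes lH)\geq0.
\end{equation}
We filter $\cO_W$ by the powers of $I$. We refine this filtration by the
filtration of $I^i/I^{i+1}\simeq\Sym^if^*\Omega^1_X$ induced by $S$. By the
local description of $\fa^j$, the graded pieces of $\pi_*(\cO_W\otimes lH)$
are
$$
\Sym^uQ\otimes\Sym^vS\otimes f^*(lH),\qquad u+2v<2j.
$$
Let $\Gamma_j$ be the set of
$(\alpha,\beta)\in\mathbb Z_{\geq0}^d\times\mathbb Z_{\geq0}^{n-d}$ with
$|\alpha|+2|\beta|<2j$. We denote the slope of a bundle by $\mu$, and we give
the zero bundle the slope $0$. Since $\mu(\Sym^uQ)=u\mu(Q)$, and likewise for
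$S$, the inequality \eqref{pos} becomes
$$
\sum_{(\alpha,\beta)\in\Gamma_j}
\bigl(|\alpha|\mu(Q)+|\beta|\mu(S)+l\deg f^*H\bigr)\geq0.
$$
We divide by $j\cdot\#\Gamma_j$ and let $j$ tend to infinity. The barycenter
of the simplex $\{|\alpha|+2|\beta|\leq2\}\subset\mathbb R_{\geq0}^n$ has the
coordinates $\alpha_i=\frac{2}{n+1}$ and $\beta_i=\frac1{n+1}$. Therefore,
$$
\frac{2\deg Q+\deg S}{n+1}+\frac2s\deg f^*H\geq0.
$$
This is the desired inequality because $\deg Q+\deg S=\deg f^*K_X$.
\end{proof}

\begin{ex}\label{double}
Let $V$ be the double cover of $\mathbb P^2$ branched along a smooth curve of
degree $2a$ and let $R\subset V$ be the ramification curve. The covering
involution splits $\Omega^1_V|_R$ as $\Omega^1_R\oplus\cO_R(-R)$. For
$n\geq2$, we put $X=V\times\mathbb P^{n-2}$ and identify $R$ with
$R\times\{\mathrm{pt}\}$. Let $L$ be the pull-back of $\cO(1,1)$ from
$\mathbb P^2\times\mathbb P^{n-2}$. Then $L\cdot R=2a$ and
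$K_X\cdot R=2a(a-3)$. The bundle $\Omega^1_X|_R$ is a direct sum of line
bundles of degrees
$$
-2a^2,\quad 2a(2a-3),\quad 0,\ \dots,\ 0.
$$
For $1\leq i\leq n-1$, the bundle $\Omega^i_X|_R$ thus has a line bundle
summand of degree $-2a^2$, and $\Lambda^iT_X|_R$ has one of degree
$-2a(2a-3)$. We fix $c$ and $m$ and let $a$ be large. Then
$\Omega^i_X\langle cK_X+mL\rangle$ is not nef if $c<1$, and
$(\Lambda^iT_X)\langle cK_X+mL\rangle$ is not nef if $c<2$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{curv}]
By Theorem \ref{demailly}, $H=2K_X+bL$ generates $s$-jets at every point. Let
$f\colon C\to X$ be a morphism. Let $Q$ be the quotient of $f^*\Omega^1_X$
formed by all the Harder--Narasimhan factors of negative slope. The bundle
$f^*\Omega^i_X$ is filtered by tensor products of exterior powers of the
Harder--Narasimhan factors of $f^*\Omega^1_X$. In characteristic zero, these
are semistable, and their slopes are at least $\deg Q$. So every quotient line
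bundle of $f^*\Omega^i_X$ has degree at least $\deg Q$.

Since $H$ is nef and $2(n+1)/s\leq\varepsilon/2$, Proposition \ref{weighted}
gives
$$
\deg Q+\deg f^*\bigl((1+\varepsilon)K_X+mL\bigr)\geq0
$$
for $m\geq\varepsilon b/2$. Hence
$\Omega^i_X\langle(1+\varepsilon)K_X+mL\rangle$ is nef by the Barton--Kleiman
criterion (see \cite[Proposition 6.1.18]{laz}). The statement for
$\Lambda^iT_X$ follows from the isomorphism
$\Lambda^iT_X\otimes K_X\simeq\Omega^{n-i}_X$. Example \ref{double} proves the
optimality.
\end{proof}

\end{document}
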